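# An elementary construction of the spherical nonabelian Fourier transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** Getz proved that the Fourier transform conjectured by Braverman and Kazhdan exists for spherical test functions on a split reductive group over $\mathbb R$ or $\mathbb C$, and that its twists lie in the $L^p$ Harish-Chandra Schwartz spaces. The known proofs reduce this to the Trombi–Varadarajan theorem. We give a direct proof from Weyl's character formula and Euclidean Fourier inversion. It uses no Paley–Wiener, Plancherel or inversion theorem on the group, and it gives the same range of twists.

## 1. Introduction

### The theorem

Let $F$ be $\mathbb R$ or $\mathbb C$, with normalized absolute value $|\cdot|_F$ and a nontrivial additive character $\psi$. Let $G$ be a split connected reductive group over $F$, and $K\le G(F)$ a maximal compact subgroup. Let $r:\widehat G\to \mathrm{GL}_n$ be a representation with finite kernel. Suppose that $\omega:G\to\mathbb G_m$ is a character with $r(\omega^\vee(x))=x^NI_n$, where $N\ne0$. Put
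$$\omega_s=|\omega|_F^{s/N},\qquad \pi_s=\pi\otimes\omega_s .$$
Let $\mu_1,\dots,\mu_n$ be the weights of $r$, listed with multiplicity, and let $\rho$ be half the sum of the positive roots of $G$. For $0<p\le 2$ set
$$\sigma_p=\Big(\frac2p-1\Big)\max_i\,\langle\rho,\mu_i\rangle .$$
The Schwartz space $\mathcal S^p(G(F)/\!/K)$ is recalled in §2.

**Theorem.** *For every $f\in C_c^\infty(G(F)/\!/K)$ there is a unique function $\mathcal F_{r,\psi}(f)\in C^\infty(G(F)/\!/K)$ with the following properties.*

*(a) For all $0<p\le2$ and $\operatorname{Re}s>\sigma_p$, we have $\mathcal F_{r,\psi}(f)\,\omega_s\in\mathcal S^p(G(F)/\!/K)$.*

*(b) For every irreducible unitary representation $\pi$ of $G(F)$,*
$$\gamma(s,\pi,r,\psi)\operatorname{tr}\pi_s(f)=\operatorname{tr}\pi^\vee_{1-s}(\mathcal F_{r,\psi}(f)).$$
*The right side converges and is holomorphic for $\operatorname{Re}(1-s)>\sigma_1$, and the left side is its meromorphic continuation.*

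This contains the main theorem of Getz [Ge, Theorem 1.1] and its precise form [Ge, Theorem 4.1]. Those are stated for $0<p\le1$ and for $f$ in a subspace $C_c^\infty(G(F)/\!/K,r)$. The range of $s$ is the same as his (Remark 1).

### Previous work

The transform was conjectured by Braverman and Kazhdan [BK]. Getz lifts the constant term of $f$ to the diagonal torus of $\mathrm{GL}_n$ and applies Tate's functional equation there. He returns to $G$ by the theorem of Trombi and Varadarajan [TV], which describes the image of $\mathcal S^p$ under the spherical transform.

Luo [Lu], working with irreducible $r$, avoids the lift and with it the restriction on $f$. He estimates the $\gamma$-factor and its derivatives directly, and uses the same description of the image. This is the simplest earlier route that I know. The recent paper [G+] treats nonspherical functions using Harish-Chandra's Plancherel theorem; its main theorems concern $p=2$ and tempered $\pi$.

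In [Ge] and [Lu], both the existence of the function and its decay come from the Trombi–Varadarajan theorem. Anker's simplified proof of that theorem [An] rests on the spherical Paley–Wiener theorem and the inversion formula. The standard proofs of those use Harish-Chandra's series expansion and the $c$-function. For split real groups and $p=1,2$, Flensted-Jensen [FJ] gave another route, by reduction to the complex group through analysis on dual pseudo-Riemannian symmetric spaces.

### What is new

The contribution is the proof. It uses none of the results above, and it is shorter than the reduction to [TV] in [Ge, §§2–4]. There are three lemmas.

1. A certain average of the spherical function $\varphi_\lambda$ is given by Weyl's character formula, for every $\lambda$. For integral $\lambda$ this is Schur's lemma. The general case follows because a compactly supported distribution is determined by its moments.
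2. Euclidean Fourier inversion then gives an explicit measure on $G(F)$ with prescribed spherical transform. Since the average is against a positive measure, the same identity bounds the total variation of this measure.
3. Convolving with a test function turns that bound into the pointwise bounds defining $\mathcal S^p$, with no loss in the exponent.

Several ingredients are borrowed, and they are proved below in the form needed. For $F=\mathbb C$, Lemma 1 is the classical formula of Gelfand–Naimark and Harish-Chandra. For $F=\mathbb R$ it is a form of Flensted-Jensen's relation between real and complex spherical functions, and the idea of passing to the complex group is his. Its proof here uses Mostow's decomposition [M2], obtained from a matrix geometric mean as in [Bh]. The infinite product in §4 is a device of Dixmier and Malliavin [DM].

## 2. Notation and standard facts

The facts in this section are basic structure theory [Kn], [M1] and the formal theory of spherical functions [GV, Chapters 1–3]. We write $A\ll B$ for $|A|\le \text{const}\cdot B$. Compact groups have Haar measure of mass one.

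**Structure.** Put $d=[F:\mathbb R]$. Give $G$ its split real structure. Realize it over $\mathbb R$ as a matrix group stable under transposition, with a split maximal torus $T$ consisting of diagonal matrices. Let $U$ be the group of unitary matrices in $G(\mathbb C)$. Maximal compact subgroups are conjugate, so we may take $K=U\cap G(F)$. The positive definite Hermitian matrices in $G(\mathbb C)$ form the set $\exp(i\operatorname{Lie}U)$, which is closed under real powers.

Let $B\supset T$ be a Borel subgroup and $W$ the Weyl group. Put $\mathfrak a=X_*(T)\otimes\mathbb R=\operatorname{Lie}T(\mathbb R)$, with a $W$-invariant Euclidean norm. Using $G(F)=KB(F)$, define $H:G(F)\to\mathfrak a$ by
$$\langle\chi,H(kb)\rangle=\log|\chi(b)|_F\qquad(\chi\in X^*(T)=X^*(B)).$$
For $Z\in\mathfrak a$ put $a_Z=\exp(Z/d)$, so that $H(ga_Z)=H(g)+Z$. Every $g\in G(F)$ can be written as $ka_Zk'$ with $k,k'\in K$ and $Z$ antidominant. We put $|g|=\|Z\|$.

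**Finite-dimensional representations.** For dominant $\chi\in X^*(T)$, let $V_\chi$ be the irreducible representation over $F$ of highest weight $\chi$. Give it a $K$-invariant inner product and a unit highest weight vector $v$. By the definition of $H$,
$$\|gv\|^d=e^{\langle\chi,H(g)\rangle}.\tag{1}$$
For $\lambda\in\mathfrak a^*_{\mathbb C}$ put
$$A_\lambda(Z)=\sum_{w\in W}\operatorname{sgn}(w)e^{\langle w\lambda,Z\rangle},\qquad P(\lambda)=\prod_{\alpha>0}\frac{\langle\lambda,\alpha^\vee\rangle}{\langle\rho,\alpha^\vee\rangle}.$$
Then $P(w\lambda)=\operatorname{sgn}(w)P(\lambda)$. Weyl's character and dimension formulas say that
$$A_\rho(Z)\operatorname{tr}(\exp Z\mid V_\chi)=A_{\chi+\rho}(Z),\qquad \dim V_\chi=P(\chi+\rho).\tag{2}$$

**Spherical functions.** Put
$$\varphi_\lambda(g)=\int_Ke^{\langle\lambda-\rho,H(gk)\rangle}\,dk .$$
This function is $K$-biinvariant, and
$$\varphi_{w\lambda}=\varphi_\lambda,\qquad\varphi_\lambda(g^{-1})=\varphi_{-\lambda}(g),\qquad\int_K\varphi_\lambda(xky)\,dk=\varphi_\lambda(x)\varphi_\lambda(y).\tag{3}$$
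In particular $\varphi_{-\rho}=\varphi_\rho=1$. Clearly $|\varphi_\lambda|\le\varphi_{\operatorname{Re}\lambda}$, and $\varphi_\nu(g)$ is a positive convex function of $\nu\in\mathfrak a^*$.

For a biinvariant complex Radon measure $\kappa$, write
$$\widehat\kappa(\lambda)=\int\varphi_\lambda\,d\kappa .$$
We identify a function $f$ with the measure $f\,dg$.

By Harish-Chandra's isomorphism, for each $W$-invariant polynomial $q$ on $\mathfrak a_{\mathbb C}^*$ there is an invariant differential operator on $G(F)/K$ acting on each $\varphi_\lambda$ by $q(\lambda)$. Its transpose $D_q$ preserves $C_c^\infty(G(F)/\!/K)$ and satisfies
$$\widehat{D_qf}=q\widehat f.\tag{4}$$

**Schwartz spaces.** Let $\mathfrak g,\mathfrak b,\mathfrak k$ be the real Lie algebras of $G(F),B(F),K$. For $X,Y$ in the enveloping algebra $\mathcal U(\mathfrak g)$, let $h(X;g;Y)$ be the derivative of $h$ at $g$ by $X$ on the left and $Y$ on the right. For monomials $X=X_1\cdots X_j$ and $Y=Y_1\cdots Y_l$, this is the mixed derivative at $0$ of
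$$h(e^{t_1X_1}\cdots e^{t_jX_j}\,g\,e^{u_1Y_1}\cdots e^{u_lY_l}).$$
The space $\mathcal S^p(G(F)/\!/K)$ consists of the smooth biinvariant $h$ such that, for all $X,Y$ and all $M\ge0$,
$$h(X;g;Y)\ll\varphi_0(g)^{2/p}(1+|g|)^{-M}.$$

**Traces and $\gamma$-factors.** If $\pi$ is irreducible and unitary, then $\dim\pi^K\le1$. For $h\in L^1(G(F)/\!/K)$, the operator $\pi(h)$ is a scalar multiple of the projection onto $\pi^K$. If $\pi^K\neq0$, the matrix coefficient of a unit vector in $\pi^K$ is some $\varphi_\lambda$. Then $\pi$ is the spherical constituent of the principal series with parameter $\lambda$, and $\operatorname{tr}\pi(h)=\widehat h(\lambda)$.

The weights $\mu_i$ lie in $X_*(T)\subset\mathfrak a$, and the $\gamma$-factor of such a $\pi$ is
$$\gamma(s,\pi,r,\psi)=\prod_{i=1}^n\gamma(s+\langle\lambda,\mu_i\rangle),\qquad\gamma(z)=c_\psi^{\,z-1/2}\,\frac{\Gamma_F(1-z)}{\Gamma_F(z)}.\tag{5}$$
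Here $c_\psi>0$ is a constant, $\Gamma_{\mathbb R}(z)=\pi^{-z/2}\Gamma(z/2)$, and $\Gamma_{\mathbb C}(z)=2(2\pi)^{-z}\Gamma(z)$; see [Ta, §3]. This is the definition used in [Ge].

**The cone.** The $\mu_i$ are permuted by $W$. They span $\mathfrak a$ because $\ker r$ is finite. Put $\delta=\omega/N\in\mathfrak a^*$. Then $\langle\delta,\mu_i\rangle=1$ for all $i$, and
$$\varphi_{\lambda+s\delta}=\omega_s\varphi_\lambda.\tag{6}$$
Define
$$C=\{\nu\in\mathfrak a^*:\langle\nu,\mu_i\rangle>0\text{ for all }i\},\qquad\mathcal T=C+i\mathfrak a^* .$$
The cone $C$ is open, convex and $W$-stable, and it contains $\delta$.

Call a function on $\mathcal T$ *rapidly decreasing* if, for every $M$, it is $\ll(1+\|\lambda\|)^{-M}$ whenever $\operatorname{Re}\lambda$ is confined to a compact subset of $C$.

Call a biinvariant measure $\kappa$ *$C$-integrable* if $\int\varphi_\nu\,d|\kappa|<\infty$ for all $\nu\in C$. In that case $\widehat\kappa$ is holomorphic on $\mathcal T$, by convexity in $\nu$ and dominated convergence.

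## 3. Three lemmas

**Lemma 1.** *There is a continuous map $\beta:\mathfrak a\times U\to G(F)$ such that, for all $Z\in\mathfrak a$ and $\lambda\in\mathfrak a^*_{\mathbb C}$,*
$$P(\lambda)\,A_\rho(Z)\int_U\varphi_\lambda(\beta(Z,u))\,du=A_\lambda(Z).\tag{7}$$

*Proof.* We first prove (7) for $\lambda=\rho+\frac2d\chi$ with $\chi\in X^*(T)$ dominant. For such $\lambda$, (1) gives
$$\varphi_\lambda(g)=\int_K\|gkv\|^2\,dk.\tag{8}$$

*The case $F=\mathbb C$.* Put $\beta(Z,u)=a_Z$. Here $K=U$ acts irreducibly on $V_\chi$, and $a_Z$ is self-adjoint. By (8) and Schur's lemma,
$$\varphi_\lambda(a_Z)=\frac{\operatorname{tr}(\exp Z\mid V_\chi)}{\dim V_\chi}.$$
Now (7) follows from (2).

*The case $F=\mathbb R$.* The matrix $Q=u\exp(Z)u^{-1}\in G(\mathbb C)$ is positive definite Hermitian, and so is its complex conjugate $\bar Q$. The equation $y\bar Qy=Q$ is equivalent to
$$(\bar Q^{1/2}y\bar Q^{1/2})^2=\bar Q^{1/2}Q\bar Q^{1/2}.$$
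It therefore has a unique positive definite solution $y$, which lies in $G(\mathbb C)$ and depends continuously on $Q$. Conjugating the equation shows that $\bar y^{-1}$ is also a solution, so $\bar y=y^{-1}$. Thus $\log y$ is Hermitian and purely imaginary, that is, $\log y\in i\mathfrak k$. Define
$$\beta(Z,u)=y^{-1/2}Qy^{-1/2}=y^{1/2}\bar Qy^{1/2}.$$
The two expressions are complex conjugates of each other, so $\beta(Z,u)\in G(\mathbb R)$.

The highest weight vector $v\otimes v$ generates an irreducible $G(\mathbb C)$-submodule $V'\subset(V_\chi\otimes V_\chi)_{\mathbb C}$ of highest weight $2\chi$. Put
$$v'=\int_Kkv\otimes kv\,dk\in V',$$
and let $\ell$ be the complex linear form on $V'$ given by the real inner product of $V_\chi$. Then (8) reads $\varphi_\lambda(g)=\ell(gv')$, and $\ell(v')=1$.

Both $v'$ and $\ell$ are fixed by $K$. They are therefore killed by $\mathfrak k$ and fixed by $\exp(i\mathfrak k)$. Hence $\varphi_\lambda(\beta(Z,u))=\ell(Qv')$. Schur's lemma for $U$ acting on $V'$ gives
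$$\int_U\varphi_\lambda(\beta(Z,u))\,du=\int_U\ell\big(u\exp(Z)u^{-1}v'\big)\,du=\frac{\operatorname{tr}(\exp Z\mid V')}{\dim V'}.$$
Again (7) follows from (2).

*General $\lambda$.* Fix $Z$. By the definition of $\varphi_\lambda$, the integral in (7) is the Laplace transform of a compactly supported measure on $\mathfrak a$. Multiplying by $P(\lambda)$ amounts to differentiating this measure. So the difference of the two sides of (7) is $\Theta(e^\lambda)$, for a compactly supported distribution $\Theta$ on $\mathfrak a$.

For either field we have shown that $\Theta(e^{\rho+2\chi})=0$ for all dominant $\chi\in X^*(T)$. Choose dominant characters $\chi_1,\dots,\chi_l$ forming a basis of $\mathfrak a^*$. The functions $x_j=e^{2\chi_j}$ give a diffeomorphism $\mathfrak a\to(0,\infty)^l$. In these coordinates, $e^\rho\Theta$ is a compactly supported distribution that kills every polynomial. Its Fourier transform is entire with zero Taylor series, so $\Theta=0$. ∎

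**Lemma 2.** *Let $\Phi$ be holomorphic, $W$-invariant and rapidly decreasing on $\mathcal T$. Then $\Phi=\widehat\kappa$ for a $C$-integrable biinvariant measure $\kappa$.*

*Proof.* Take dual Lebesgue measures $dZ$ on $\mathfrak a$ and $d\eta$ on $\mathfrak a^*$. For $\nu\in C$ put
$$c(Z)=\int_{\mathfrak a^*}(P\Phi)(\nu+i\eta)\,e^{-\langle\nu+i\eta,Z\rangle}\,d\eta.\tag{9}$$
By Cauchy's theorem this does not depend on $\nu$. So $ce^{\nu}$ is bounded for every $\nu\in C$. Since $C$ is open, each $ce^\nu$ in fact decays exponentially. Fourier inversion gives the absolutely convergent formula
$$\int_{\mathfrak a}c(Z)e^{\langle\lambda,Z\rangle}\,dZ=P(\lambda)\Phi(\lambda)\qquad(\lambda\in\mathcal T).\tag{10}$$

Let $\kappa$ be the image of the measure
$$|W|^{-1}c(Z)A_\rho(Z)\,dZ\,du\,dk\,dk'\tag{11}$$
under the map $(Z,u,k,k')\mapsto k\beta(Z,u)k'$. To see that this is well defined, let $\kappa^+$ be the image of the absolute value of (11). Let $\nu\in C$ with $P(\nu)\ne0$. Since $\varphi_\nu>0$, taking absolute values in (7) gives
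$$\int\varphi_\nu\,d\kappa^+=\frac1{|W|\,|P(\nu)|}\int_{\mathfrak a}|c(Z)A_\nu(Z)|\,dZ .$$
This is finite because $W\nu\subset C$.

An arbitrary $\nu\in C$ is the midpoint of two points of $C$ at which $P\neq0$. By convexity, $\int\varphi_\nu\,d\kappa^+<\infty$ for all $\nu\in C$. In particular $\kappa^+$ is finite on compact sets. So $\kappa$ is a biinvariant Radon measure with $|\kappa|\le\kappa^+$, and it is $C$-integrable.

Finally, for $\lambda\in\mathcal T$, (7) and (10) give
$$P(\lambda)\widehat\kappa(\lambda)=\frac1{|W|}\int_{\mathfrak a}c(Z)A_\lambda(Z)\,dZ=\frac1{|W|}\sum_{w\in W}\operatorname{sgn}(w)(P\Phi)(w\lambda)=P(\lambda)\Phi(\lambda).$$
Hence $\widehat\kappa=\Phi$, by continuity. ∎

**Lemma 3.** *Let $0<p\le2$ and $\nu_p=(1-\frac2p)\rho$. Let $\kappa$ be a biinvariant measure with $\int\varphi_\nu\,d|\kappa|<\infty$ for all $\nu\in\mathfrak a^*$ near $\nu_p$. Then for every $f\in C_c^\infty(G(F)/\!/K)$, the function*
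$$h(g)=(f*\kappa)(g)=\int f(gy^{-1})\,d\kappa(y)$$
*lies in $\mathcal S^p(G(F)/\!/K)$.*

*Proof.* The function $h$ is smooth and biinvariant. Let $S$ be the compact set $(\operatorname{supp}f)^{-1}$. Left derivatives fall on $f$, so
$$h(X;a_Z;1)\ll|\kappa|(Sa_Z).$$
The measure $|\kappa|$ is right $K$-invariant, and $H(xa_Z)=H(x)+Z$. Therefore, uniformly in $Z$,
$$e^{\langle\nu-\rho,Z\rangle}\,|\kappa|(Sa_Z)\ll\int e^{\langle\nu-\rho,H(y)\rangle}\,d|\kappa|(y)=\int\varphi_\nu\,d|\kappa| .$$
Let $\nu$ run over the vertices of a small cube centred at $\nu_p$. Since $\rho-\nu_p=\frac2p\rho$, we get an $\varepsilon>0$ such that, for every $X$,
$$h(X;a_Z;1)\ll e^{\frac2p\langle\rho,Z\rangle-\varepsilon\|Z\|}.\tag{12}$$

Now let $g=ka_Zk'$ with $Z$ antidominant. We show that $h(X;g;Y)$ obeys the same bound. By biinvariance it equals $h(\operatorname{Ad}(k^{-1})X;a_Z;\operatorname{Ad}(k')Y)$. The $K$-orbits of $X$ and $Y$ are bounded subsets of finite-dimensional spaces, so we may assume $k=k'=1$.

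We have $\mathcal U(\mathfrak g)=\mathcal U(\mathfrak b)+\mathcal U(\mathfrak g)\mathfrak k$, and the second summand kills $h$ on the right. So we may also assume $Y\in\mathcal U(\mathfrak b)$. Now
$$h(X;a_Z;Y)=h\big(X\operatorname{Ad}(a_Z)Y;\,a_Z;\,1\big).$$
Since $Z$ is antidominant, $\operatorname{Ad}(a_Z)Y$ stays in a bounded subset of a finite-dimensional space. Thus the bound (12) holds for $h(X;g;Y)$.

It remains to check that $e^{\langle\rho,Z\rangle}\ll\varphi_0(a_Z)$ for antidominant $Z$. The lowest weight of $V_{2\rho}$ is $-2\rho$, so (1) gives
$$e^{\langle2\rho,H(a_Zk)\rangle}=\|a_Zkv\|^d\ll e^{-\langle2\rho,Z\rangle}.$$
Raising this to the power $-\frac12$ and integrating over $K$ gives the claim. ∎

## 4. Proof of the theorem

**Step 1: the multiplier.** Put
$$m(\lambda)=\prod_{i=1}^n\gamma(1-\langle\lambda,\mu_i\rangle),\qquad f_0(g)=f(g^{-1})\,\omega_{-1}(g).$$
By (3) and (6), $\widehat{f_0}(\lambda)=\widehat f(\delta-\lambda)$.

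By (5), $\gamma(1-z)$ is holomorphic for $\operatorname{Re}z>0$. When $\operatorname{Re}z$ lies in a compact subset of $(0,\infty)$, Stirling's formula gives
$$\gamma(1-z)\ll(1+|\operatorname{Im}z|)^{d(\operatorname{Re}z-1/2)}.$$
So $m$ is holomorphic and $W$-invariant on $\mathcal T$, with polynomial growth over each compact subset of $C$. We will construct a function with transform $m\widehat{f_0}$.

**Step 2: borrowing decay from $f_0$.** Let $q_k(\lambda)$ be the $k$-th elementary symmetric function of the $\langle\lambda,\mu_i\rangle$. It is $W$-invariant. By (4), the operator
$$L_\varepsilon=1+\sum_{k=1}^n\varepsilon^kD_{q_k}$$
multiplies transforms by $\prod_i(1+\varepsilon\langle\lambda,\mu_i\rangle)$. It does not enlarge supports, and $L_\varepsilon\phi\to\phi$ with all derivatives as $\varepsilon\to0$.

Define $f_j=L_{\varepsilon_j}f_{j-1}$ for $j\ge1$, choosing $0<\varepsilon_j\le2^{-j}$ so small that $\|f_j-f_{j-1}\|_{C^j}\le2^{-j}$. Then $f_j$ converges to some $f_\infty\in C_c^\infty(G(F)/\!/K)$, and
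$$\widehat{f_\infty}=E\,\widehat{f_0},\qquad E(\lambda)=\prod_{j\ge1}\prod_{i=1}^n\big(1+\varepsilon_j\langle\lambda,\mu_i\rangle\big).$$

The function $E$ is entire and $W$-invariant. For $\operatorname{Re}z>0$ and $\varepsilon>0$ we have $|1+\varepsilon z|\ge\max(1,\varepsilon|z|)$. So on $\mathcal T$, for every $M\ge1$,
$$|E(\lambda)|\ge\max\Big(1,\ \varepsilon_1\cdots\varepsilon_M\max_i|\langle\lambda,\mu_i\rangle|^M\Big).$$
Since the $\mu_i$ span $\mathfrak a$, the function $m/E$ is holomorphic and rapidly decreasing on $\mathcal T$.

**Step 3: the definition, and (a).** Lemma 2 gives a $C$-integrable measure $\kappa$ with $\widehat\kappa=m/E$. Define
$$h=\mathcal F_{r,\psi}(f)=f_\infty*\kappa .$$
Apply the product formula in (3), first to $|f_\infty|*|\kappa|$ and then to $h$. It shows that $h$ is $C$-integrable and that
$$\widehat h(\xi)=\widehat{f_\infty}(\xi)\,\widehat\kappa(\xi)=m(\xi)\,\widehat f(\delta-\xi)\qquad(\xi\in\mathcal T).\tag{13}$$

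Let $\sigma=\operatorname{Re}s$. We have $h\omega_s=(f_\infty\omega_s)*(\omega_s\kappa)$, and by (6),
$$\int\varphi_\nu\,d|\omega_s\kappa|=\int\varphi_{\nu+\sigma\delta}\,d|\kappa| .$$
The condition $\sigma>\sigma_p$ says exactly that $\nu_p+\sigma\delta\in C$. Since $C$ is open, the integral is then finite for all $\nu$ near $\nu_p$. Lemma 3 gives (a).

**Step 4: (b).** For $\sigma>\sigma_1$ we have $\sigma\delta-\rho\in C$ and $\varphi_{\sigma\delta-\rho}=\omega_\sigma$, so $h\omega_\sigma\in L^1$. Hence $\operatorname{tr}\pi^\vee_{1-s}(h)$ converges and is holomorphic for $\operatorname{Re}(1-s)>\sigma_1$.

If $\pi^K=0$, both sides of (b) vanish. Otherwise let $\varphi_\lambda$ be the spherical function of $\pi$, so that $\varphi_{-\lambda}$ is that of $\pi^\vee$. When $\operatorname{Re}s$ is sufficiently negative, $\xi=(1-s)\delta-\lambda$ lies in $\mathcal T$. Then (6), (13) and (5) give
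$$\operatorname{tr}\pi^\vee_{1-s}(h)=\widehat h(\xi)=\prod_{i=1}^n\gamma(s+\langle\lambda,\mu_i\rangle)\cdot\widehat f(\lambda+s\delta)=\gamma(s,\pi,r,\psi)\operatorname{tr}\pi_s(f).$$
The last expression is meromorphic on $\mathbb C$. The identity theorem now gives (b).

**Step 5: uniqueness.** Suppose that $h'$ also satisfies (a) and (b), and fix $\sigma>\sigma_1$. Since $\mathcal S^1\subset L^1$, the function $(h-h')\omega_\sigma$ is biinvariant and integrable. By (b) it has trace zero, and hence acts by zero, in every irreducible unitary representation. By the Gelfand–Raikov theorem these representations separate the elements of $L^1(G(F))$. So $h=h'$. ∎

Uniqueness shows that $\mathcal F_{r,\psi}$ is linear and independent of the choices made. The argument uses (a) only for $p=1$ and large $\operatorname{Re}s$, so $\mathcal F_{r,\psi}$ also agrees with Getz's transform wherever his is defined.

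## 5. Remarks

**Remark 1 (the range of $s$).** In our notation, the hypothesis of [Ge, Theorem 4.1(a)] is
$$\operatorname{conv}\big(W\cdot(\tfrac2p-1)\rho\big)+\operatorname{Re}(s)\,\delta\subset C .$$
The cone $C$ is convex and $W$-stable, $\delta$ is fixed by $W$, and $-\rho\in W\rho$. So this hypothesis is equivalent to $\nu_p+\operatorname{Re}(s)\delta\in C$, that is, to $\operatorname{Re}s>\sigma_p$.

The phrase "depending only on $G$ and $r$" in [Ge, Theorem 1.1] must be read with $p$ fixed, since no bound works for all $p$. For example, take $G=\mathrm{GL}_2$ over $\mathbb R$, with $r$ standard and $f\ge0$ nonzero. Let $\sigma>0$ be irrational. If $h\omega_\sigma$ were in every $\mathcal S^p$, it would decay faster than every exponential modulo the centre, and $z\mapsto\widehat h(\sigma+z,\sigma-z)$ would be entire. By (13), near $z=0$ this function equals
$$\gamma(1-\sigma-z)\,\gamma(1-\sigma+z)\,\widehat f(1-\sigma-z,\,1-\sigma+z),$$
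which has a pole at $z=\sigma$.

**Remark 2 (a closed formula).** The function $m\widehat{f_0}=(m/E)\widehat{f_\infty}$ itself satisfies the hypotheses of Lemma 2. Steps 4 and 5 apply equally to measures, so the measure produced by that lemma is $\mathcal F_{r,\psi}(f)\,dg$. Thus for every $\phi\in C_c(G(F)/\!/K)$,
$$\int_{G(F)}\mathcal F_{r,\psi}(f)(g)\,\phi(g)\,dg=\frac1{|W|}\int_{\mathfrak a}c(Z)A_\rho(Z)\int_U\phi(\beta(Z,u))\,du\,dZ,$$
where $c$ is given by (9) with $\Phi(\lambda)=m(\lambda)\widehat f(\delta-\lambda)$. Getz [Ge, §1] points out that a definition not relying on Paley–Wiener theorems would be desirable. This formula gives one in the spherical archimedean case.
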